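\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\title{Linear bounds for full immersions in group-labeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan described the $4$-edge-connected Eulerian $\Gamma$-labeled graphs with no full immersion of a fixed labeled graph $H$. We extend their theorem to all connected graphs and lower its parameter from quasi-polynomial in $|\Gamma|$ to $48|E(H)||\Gamma|$, which is optimal up to the constant. For $\Gamma=\Z_2^r$ we obtain $32|E(H)|r$. We also prove a linear bound for immersions which need not be full, solving a problem of McCarty, McFarland, and Wollan.
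\end{abstract}

\section{Introduction}

This paper determines the right order of magnitude in the structure theorem for excluded full immersions in group-labeled graphs, and removes the theorem's hypotheses on edge-connectivity and degrees.

DeVos, McDonald, Mohar, and Scheide~\cite{DMMS} and Wollan~\cite{Wollan} showed that a graph excluding a fixed immersion breaks along small cuts into pieces with few vertices of large degree. McCarty, McFarland, and Wollan~\cite{MMW} extended this to graphs labeled by a finite group $\Gamma$, where a piece may also be labeled almost entirely in a proper subgroup. Their bound is quasi-polynomial in $|\Gamma|$, and they asked for a polynomial one. Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW} then treated \emph{full} immersions, which must use every edge of the host, in $4$-edge-connected Eulerian graphs. When the excluded graph has $n$ vertices and $m$ edges, their proof gives the parameter $mn^2|\Gamma|^{2\log_2|\Gamma|+O(1)}$.

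The interest in full immersions comes from vertex-minors, where the relevant group is $\Z_2^r$. For this group and $4$-regular hosts, Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} recently showed that testing for a full immersion is fixed-parameter tractable. That work is complementary to ours, since the structure theorems considered here carry information only when there are vertices of large degree.

Graphs are finite, and loops and parallel edges are allowed. For a vertex set $B$, let $\delta(B)$ and $E(B)$ be the sets of edges with exactly one end and with both ends in $B$, and let $d(B)=|\delta(B)|$. Loops count twice in the degree $\deg(v)$. A vertex is \emph{odd} if its degree is odd, and a graph is \emph{Eulerian} if it is connected and has no odd vertex. A vertex set is \emph{$k$-inseparable} if no cut of at most $k$ edges separates two of its members.

\subsection{Group-labeled graphs}

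Throughout, $\Gamma$ is a finite group and $\ell=\lfloor\log_2|\Gamma|\rfloor$; note that $2\ell\le|\Gamma|$. A \emph{$\Gamma$-labeling} $\gamma$ gives the two orientations of each edge mutually inverse labels in $\Gamma$. A \emph{trail} $T$ is a non-empty walk with no repeated edge, and $\gamma(T)$ is the product of the labels along it. Empty walks have label $1$. A \emph{circuit at $x$} is a trail from $x$ to $x$. A \emph{shifting} of $\gamma$ is obtained by choosing $\alpha_v\in\Gamma$ for each vertex $v$ and giving each oriented edge $\vec e$ from $u$ to $v$ the label $\alpha_u\gamma(\vec e)\alpha_v^{-1}$. The effect on a trail depends only on the elements chosen at its ends.

Let $K$ be the subgroup generated by the squares of $\Gamma$. It is the smallest normal subgroup whose quotient is an elementary abelian $2$-group. The \emph{total label} of $(G,\gamma)$ is the product in $\Gamma/K$ of the labels of all edges. If $G$ has no odd vertex, then shifting preserves the total label. Otherwise, shifting at an odd vertex can give it any value.

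\subsection{Immersions}

An \emph{immersion} of $(H,\gamma_H)$ in $(G,\gamma)$ maps $V(H)$ injectively to \emph{branch vertices} of $G$, and maps the edges of $H$ to edge-disjoint \emph{branch trails} with the corresponding ends. Under some shifting of $\gamma$, each branch trail must have the label of its edge. The immersion is \emph{full} if the branch trails cover $E(G)$. In that case the odd vertices of $G$ are exactly the images of the odd vertices of $H$, and if there are none, then the total labels agree.

\subsection{The structure theorem}

A \emph{tree-cut decomposition} of $G$ is a partition of $V(G)$ into possibly empty \emph{bags} indexed by the nodes of a tree. Each tree edge determines a cut of $G$, and the \emph{adhesion} is the largest size of these cuts. The \emph{torso} of a bag is obtained by deleting its node from the tree and, for each remaining subtree, merging the vertices in its bags into one loopless \emph{new vertex}.

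Following~\cite{MMW}, a \emph{certificate} for $B\subseteq V(G)$ is a pair $(X,\gamma')$, where $\delta(B)\subseteq X\subseteq\delta(B)\cup E(B)$ and $\gamma'$ is a shifting under which the labels on $E(B)\setminus X$ generate a proper subgroup. Its \emph{value} is $d(B)+2|X\cap E(B)|$. The theorem we improve is the following.

\begin{thm}[{\cite[Theorem 1.4]{EMMPW}}]\label{thm:old}
For each Eulerian $\Gamma$-labeled graph $(H,\gamma_H)$ with an edge there is a positive integer $t$ with the following property. If a $4$-edge-connected Eulerian $(G,\gamma)$ has the same total label as $(H,\gamma_H)$ but no full immersion of it, then there are a shifting $\tilde\gamma$ and a tree-cut decomposition in which each bag either has at most $t$ vertices of degree greater than $t$ in its torso, none of them new, or has a certificate $(X,\tilde\gamma)$ of value at most $t$.
\end{thm}

This statement fails in the presence of $2$-edge-cuts. Over $\Z_2$, take a large, highly edge-connected Eulerian graph with identity labels, subdivide each edge, and put two non-identity loops at each subdividing vertex. The result has no such decomposition, and yet it has no full immersion of a vertex with four non-identity loops. The reason is that the two loops at a subdividing vertex must lie in the same branch trail. We therefore treat everything behind a $2$-edge-cut as one edge with a set of possible labels. Similar reductions appear in~\cite{BGMMW,KMM}.

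A \emph{core} of a connected graph $G$ is a maximal $2$-inseparable set $Q$ that contains all odd vertices. Every component $D$ of $G-Q$ has $d(D)=2$ (Lemma~\ref{lem:links}). A \emph{link} of $Q$ is either a single edge of $E(Q)$ or the set $E(D)\cup\delta(D)$ for such a component. Each link has two ends in $Q$, possibly equal, so the links form the edges of a graph $G_Q$ on $Q$. A \emph{traversal} of a link is a trail with ends in $Q$ whose edge set is that link. By Euler's theorem every link has one.

A \emph{$Q$-certificate} for $B\subseteq Q$ and its value are defined like those of a certificate, with $\delta(B)$ and $E(B)$ taken in $G_Q$. The requirement is now that the $\gamma'$-labels of all traversals of links in $E(B)\setminus X$ generate a proper subgroup. If $G$ is $3$-edge-connected, then $G_Q=G$ and the two notions coincide. Finally, put
\[
t(\Gamma,m)=\begin{cases}32mr&\text{if $\Gamma\cong\Z_2^r$ with $r\ge1$,}\\ 48m|\Gamma|&\text{otherwise.}\end{cases}
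\]

\begin{thm}\label{thm:main}
Let $(H,\gamma_H)$ be a $\Gamma$-labeled graph with $n$ vertices and $m\ge1$ edges, and let $t=t(\Gamma,m)$. If a connected $\Gamma$-labeled graph $(G,\gamma)$ has no full immersion of $(H,\gamma_H)$, then one of the following holds.
\begin{enumerate}
\item $G$ and $H$ have different numbers of odd vertices.
\item Neither graph has an odd vertex, and their total labels differ.
\item There are a shifting $\tilde\gamma$ and a tree-cut decomposition of $G$ of adhesion at most $t$ such that, for every bag $B$ containing all odd vertices of $G$, either
\begin{enumerate}
\item fewer than $n$ vertices of $B$ have degree greater than $t$, or
\item $B$ lies in a core $Q$ and has a $Q$-certificate $(X,\tilde\gamma)$ of value at most $t$.
\end{enumerate}
\end{enumerate}
\end{thm}

For Eulerian $G$ the third outcome applies to every bag. The degree of a new vertex is at most the adhesion, so Theorem~\ref{thm:old} holds with $t=t(\Gamma,m)$. For $\Z_2^r$ this replaces $mn^22^{2r^2+O(r)}$ by $32mr$.

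Already in Theorem~\ref{thm:old}, cyclic groups require $t\ge 2m\lfloor|\Gamma|/2\rfloor-4$, and $\Z_2^r$ requires $t=\Omega(mr/\log m)$ for $m\ge64$. So the general bound is tight up to a constant factor, while a factor $\log m$ remains open for $\Z_2^r$. When $G$ has odd vertices, the third outcome restricts at most one bag. Even then it is an obstruction to full immersions, as Proposition~\ref{prop:converse} shows.

We deduce Theorem~\ref{thm:main} from a version with prescribed branch vertices.

\begin{thm}\label{thm:rooted}
Let $(G,\gamma)$ and $(H,\gamma_H)$ be $\Gamma$-labeled graphs with $V(H)\subseteq V(G)$, with the same odd vertices, and with the same total label. Suppose that $G$ is connected, $H$ has $m\ge1$ edges, $V(H)$ is $2m$-inseparable in $G$, and $x\in V(H)$ has $\deg_G(x)\ge2m$. Let $Q$ be the core of $G$ containing $V(H)$. Then either $(H,\gamma_H)$ has a full immersion in $(G,\gamma)$ that fixes each vertex of $H$ and uses no shifting, or some set containing $x$ has a $Q$-certificate of value at most $t(\Gamma,m)$.
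\end{thm}

A variant of the proof answers the question from~\cite{MMW}.

\begin{thm}\label{thm:nonfull}
Let $\Gamma$ be non-trivial, let $(H,\gamma_H)$ have $n$ vertices and $m\ge1$ edges, and let $t=32m|\Gamma|$. Every $2$-edge-connected $\Gamma$-labeled graph with no immersion of $(H,\gamma_H)$ has a shifting $\tilde\gamma$ and a tree-cut decomposition of adhesion at most $t$ in which each bag has fewer than $n$ vertices or has a certificate $(X,\tilde\gamma)$ of value at most $t$.
\end{thm}

\subsection{Outline}

The proofs in~\cite{EMMPW,MMW} climb a chain of subgroups and lose a multiplicative factor at each step. We use their idea of rerouting one system of trails towards another, but arrange that rerouting never loses a subgroup already generated.

Section~\ref{sec:cert} finds a certificate when no circuit decomposition has many circuits labeled outside a given subgroup. Section~\ref{sec:exchange} contains the rerouting argument. Section~\ref{sec:labels} turns generating sets into prescribed labels and proves Theorem~\ref{thm:rooted}. Theorems~\ref{thm:main} and~\ref{thm:nonfull} are proved in Sections~\ref{sec:global} and~\ref{sec:nonfull}. Section~\ref{sec:tight} gives the converse and the lower bounds.

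\section{Finding a certificate}\label{sec:cert}

Let $\Lambda$ be a subgroup of $\Gamma$. An \emph{$(x,\Lambda)$-packing} is a set of edge-disjoint circuits at $x$ with labels outside $\Lambda$. Write $\nu_\Lambda(G,x)$ for the largest size of one.

As in~\cite{BGMMW,McCarty}, a \emph{flooding at $x$} of an Eulerian graph is a partition of its edges into $\deg(x)/2$ circuits at $x$. These circuits meet $x$ only at their ends, and we regard them up to reversal. Write $\tilde\nu_\Lambda(G,x)$ for the largest number of circuits labeled outside $\Lambda$ in a flooding at $x$. Our aim in this section is the following.

\begin{thm}\label{thm:cert}
Let $(G,\gamma)$ be Eulerian, let $x$ belong to a core $Q$, and let $\Lambda$ be a proper subgroup. Then some set containing $x$ has a $Q$-certificate of value at most $8\tilde\nu_\Lambda(G,x)$.
\end{thm}

We use two known results. The first is derived in~\cite{MMW} from a theorem of Pap~\cite{Pap}. An \emph{edge-block} is a maximal connected bridgeless subgraph.

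\begin{thm}[{\cite[Corollary 3.2 and Lemma 3.3]{MMW}}]\label{thm:EP}
For any $(G,\gamma)$, $x$, and $\Lambda$, there are a set $X_0$ of at most $2\nu_\Lambda(G,x)$ edges and a shifting under which the edge-block of $G-X_0$ containing $x$ is labeled in $\Lambda$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{EMMPW}}]\label{thm:half}
If a $4$-edge-connected Eulerian $(G,\gamma)$ has an $(x,\Lambda)$-packing of size $k\ge1$, then it has one of size at least $k/2$ that covers $E(G)$.
\end{thm}

We first record the basic properties of links, and restate Theorem~\ref{thm:EP} in terms of certificates.

\begin{lemma}\label{lem:links}
Let $Q$ be a core of a connected graph $G$. Each component $D$ of $G-Q$ has $d(D)=2$. Each $A\subseteq Q$ extends, by adding components of $G-Q$, to a set $\hat A$ with $d_G(\hat A)=d_{G_Q}(A)$.
\end{lemma}

\begin{proof}
For non-empty $S\subseteq V(G)\setminus Q$, the number $d(S)$ is positive and even. The sets $S$ of this kind with $d(S)=2$ therefore induce connected subgraphs, and by the maximality of $Q$ they cover $V(G)\setminus Q$. If two of them intersect, their union is another such set by submodularity. The same holds if they are disjoint and joined by an edge. Hence the maximal ones are the components of $G-Q$. To obtain $\hat A$, add the components all of whose neighbors lie in $A$.
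\end{proof}

\begin{lemma}\label{lem:cert}
If $(G,\gamma)$ is $2$-edge-connected and $\Lambda$ is proper, then some set containing $x$ has a certificate of value at most $4\nu_\Lambda(G,x)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:EP}, let $B$ be the vertex set of the edge-block, and take $X=\delta(B)\cup(X_0\cap E(B))$. The value is $|\delta(B)\setminus X_0|$ plus the number of ends in $B$ of edges of $X_0$. The edges of $\delta(B)\setminus X_0$ are bridges of $G-X_0$, and they cut off pairwise disjoint sets from $B$. As $G$ has no bridge, each of these sets contains an end of an edge of $X_0$. So the value is at most $2|X_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Fix a direction for each link. Form a labeled graph $G'$ from $G_Q$ by replacing each link, directed from $u$ to $v$, with the following \emph{gadget}. It has new vertices $a$ and $b$, edges $ua$ and $bv$ labeled $1$, and one edge from $a$ to $b$ for each label of a traversal in that direction. Then $G'$ is $2$-edge-connected. Let $k=\nu_\Lambda(G',x)$. We claim that $k\le2\tilde\nu_\Lambda(G,x)$.

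An $(x,\Lambda)$-packing in $G'$ passes through each gadget at most once. A circuit that passes forwards through a gadget has label
\[
p\,\alpha_1\alpha_2^{-1}\cdots\alpha_{2j+1}\,q=(p\alpha_1q)(p\alpha_2q)^{-1}\cdots(p\alpha_{2j+1}q),
\]
where the $\alpha_i$ are labels of $ab$-edges. So some $p\alpha_iq$ lies outside $\Lambda$, and we may assume that a maximum packing uses at most one $ab$-edge of each gadget. Choose one traversal of each link accordingly and label $G_Q$ by these. Then $G_Q$ has an $(x,\Lambda)$-packing of size $k$.

By Lemma~\ref{lem:links}, the Eulerian graph $G_Q$ is $4$-edge-connected or has one vertex. In either case it has a flooding with at least $k/2$ circuits labeled outside $\Lambda$. With one vertex, the loops form such a flooding. Otherwise, for $k\ge1$, apply Theorem~\ref{thm:half} and cut the circuits at $x$; each leaves a piece labeled outside $\Lambda$. Substituting the chosen traversals gives a flooding of $G$, which proves the claim.

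By Lemma~\ref{lem:cert}, some $B'\ni x$ has a certificate $(X',\gamma')$ in $G'$ of value at most $8\tilde\nu_\Lambda(G,x)$. Put $B=B'\cap Q$, and shift $G$ at the vertices of $Q$ as in $\gamma'$. Let $X$ consist of the links with an end in $B$ whose gadgets have an edge outside $E(B')\setminus X'$. This is a $Q$-certificate for $B$. The gadget of a link with exactly one end in $B$ contains an edge of $\delta(B')$. The gadget of any other link in $X$ contains an edge of $X'\cap E(B')$ or two edges of $\delta(B')$. Thus the value has not increased.
\end{proof}

\section{Decomposing into generating families}\label{sec:exchange}

Fix an Eulerian $(G,\gamma)$, a vertex $x$, and a set $M$ of \emph{marked} edges. All floodings are at $x$. A flooding is \emph{admissible} if none of its circuits has two marked edges, and a circuit is \emph{unmarked} if it has none.

For a family $\F$ of circuits at $x$, let $\langle\F\rangle$ be the subgroup generated by their labels. Call $\F$ \emph{generating} if $\langle\F\rangle=\Gamma$, and \emph{irredundant} if deleting any member makes $\langle\F\rangle$ smaller. By Lagrange's theorem, an irredundant family has at most $\ell$ members.

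\begin{thm}\label{thm:families}
Suppose that $\Gamma$ is non-trivial and that an admissible flooding exists. Then there are a proper subgroup $\Lambda$ and an admissible flooding containing disjoint irredundant generating families of unmarked circuits, of total size at least $\tilde\nu_\Lambda(G,x)-|M|-2\ell$.
\end{thm}

The proof rests on the next lemma. Its extremal choice follows~\cite[Lemma 3.2]{EMMPW}. The additional idea is to hold at most $\ell$ circuits in reserve, which repair the damage done by any rerouting.

\begin{lemma}\label{lem:exchange}
Suppose that some admissible flooding contains disjoint families of unmarked circuits generating the subgroups $\Lambda_1,\dots,\Lambda_p$. Let $\cP$ be any flooding. Then some admissible flooding $\C$ contains disjoint irredundant families $\F_1,\dots,\F_p$ of unmarked circuits such that $\langle\F_i\rangle\supseteq\Lambda_i$ for all $i$, and all but at most $\ell$ of the other unmarked circuits of $\C$ belong to $\cP$.
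\end{lemma}

\begin{proof}
A flooding pairs up the half-edges at each vertex other than $x$. Call these pairs its \emph{transitions}. Choose an admissible flooding $\C$, with disjoint families $\F_i$ of unmarked circuits satisfying $\langle\F_i\rangle\supseteq\Lambda_i$, that shares as many transitions with $\cP$ as possible. By discarding members, make each $\F_i$ irredundant. Let $\cR$ be the set of unmarked circuits in no $\F_i$, and let $\cR_0\subseteq\cR$ be irredundant with $\langle\cR_0\rangle=\langle\cR\rangle$. It suffices to show that each $Z\in\cR\setminus\cR_0$ belongs to $\cP$.

Suppose that $\cP$ has a transition $\{h,h'\}$ with $h$ on $Z$ and $h'$ on another circuit $C\in\C$. Reversing circuits if necessary, write $Z=Z_1Z_2$ and $C=C_1C_2$, where $Z_1$ ends with $h$ and $C_2$ starts with $h'$. Replace $Z$ and $C$ by $Z_1C_2$ and $C_1Z_2$. The new flooding is admissible because $Z$ is unmarked. It gains the transition $\{h,h'\}$. The two transitions it loses each contain exactly one of $h$ and $h'$, so neither belongs to $\cP$.

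If $C$ is in no family, keep all the families. If $C\in\F_i$, replace $\F_i$ by
\[
(\F_i\setminus\{C\})\cup\{Z_1C_2,\,C_1Z_2\}\cup\cR_0.
\]
This family generates a subgroup containing $\Lambda_i$, since $\gamma(Z)\in\langle\cR_0\rangle$ and
\[
\gamma(C)=\gamma(C_1Z_2)\,\gamma(Z)^{-1}\,\gamma(Z_1C_2).
\]
In both cases we contradict the choice of $\C$.

Hence $E(Z)$ is a union of edge sets of circuits of $\cP$. It has just two half-edges at $x$, so $E(Z)=E(P)$ for a single $P\in\cP$. If $Z\ne P$, then replacing $Z$ by $P$ gains a common transition and affects no family. Thus $Z=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Let $q\ge0$ be the largest number of disjoint generating families of unmarked circuits in an admissible flooding. Over all such floodings and families, choose a further disjoint family of unmarked circuits, possibly empty, that generates as large a subgroup $\Lambda$ as possible. By the choice of $q$, this subgroup is proper.

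Apply Lemma~\ref{lem:exchange} to these $q+1$ families and a flooding $\cP$ attaining $\tilde\nu_\Lambda(G,x)$. We obtain $\C$ and $\F_1,\dots,\F_{q+1}$. Each unmarked circuit of $\C$ outside the families has its label in $\Lambda$, since otherwise adding it to $\F_{q+1}$ would contradict the choice of $\Lambda$. Therefore all but at most $|M|+\sum_{i\le q+1}|\F_i|+\ell$ circuits of $\C$ belong to $\cP$ and are labeled in $\Lambda$. As $|\C|=|\cP|$ and $|\F_{q+1}|\le\ell$, we get
\[
\tilde\nu_\Lambda(G,x)\le|M|+\sum_{i\le q}|\F_i|+2\ell.\qedhere
\]
\end{proof}

\section{Prescribing the labels}\label{sec:labels}

For a multiset $S$ of elements of $\Gamma$, let $\pi(S)$ be the set of products of all terms of $S$, taken in any order and with any of them inverted. We set $\pi(\emptyset)=\{1\}$. The set $\pi(S)$ is closed under inverses and lies in one coset of $K$. Call $S$ \emph{$m$-complete} if, whenever $h_1\cdots h_m$ lies in that coset, $S$ can be partitioned into possibly empty parts $S_1,\dots,S_m$ with $h_i\in\pi(S_i)$ for all $i$.

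For non-trivial $\Gamma$, put $N=(m-1)r$ if $\Gamma\cong\Z_2^r$, and $N=2(m+1)|\Gamma|$ otherwise. In both cases
\begin{equation}\label{eq:t}
8(N+2m+2\ell)\le t(\Gamma,m).
\end{equation}
Below, minimal generating sets are minimal under inclusion.

\begin{thm}\label{thm:complete}
If $\Gamma$ is non-trivial and $S$ contains disjoint minimal generating sets of total size at least $N$, then $S$ is $m$-complete.
\end{thm}

We use a theorem of Olson~\cite{Olson}: if $A$ and $Y$ are non-empty finite subsets of a group, then $|AY|\ge|A|+|Y|/2$ unless $(AY)Y^{-1}Y=AY$.

\begin{lemma}\label{lem:olson}
Let $L$ be a normal subgroup of $\Gamma$, and let $Y_1,\dots,Y_j$ be non-empty subsets of $\Gamma$ such that each $Y_i^{-1}Y_i$ generates $L$. If $\sum_i\lceil|Y_i|/2\rceil\ge|L|$, then $Y_1\cdots Y_j$ is a coset of $L$.
\end{lemma}

\begin{proof}
Each product $Y_1\cdots Y_i$ lies in a coset of $L$, and once it fills a coset, so do all later products. If none fills a coset, then Olson's inequality applies at every step, starting from $A=\{1\}$. This gives $|Y_1\cdots Y_j|>|L|$, which is impossible.
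\end{proof}

The difficulty in Theorem~\ref{thm:complete} is that every term must be used. In~\cite[Section 4]{EMMPW} the unused edges are absorbed by $2|\Gamma|^2$ loops with specified labels. The next lemma lets us absorb them with $O(|\Gamma|)$ terms whose labels we cannot choose. Write $[\Gamma:K]=2^\rho$.

\begin{lemma}\label{lem:signed}
Let $F$ be a minimal generating set of $\Gamma$, and let $Y=\pi(F)$. Then $Y^{-1}Y$ generates $K$, and $|F|\le2|Y|+\rho$.
\end{lemma}

\begin{proof}
Let $L\subseteq K$ be the subgroup generated by $Y^{-1}Y=YY^{-1}$. Let $I\subseteq F$ and $p,p'\in\pi(I)$. Appending the same element of $\pi(F\setminus I)$ to both shows that $p'p^{-1}\in L$. So $\pi(I)$ lies in a single right coset $L_I$ of $L$.

For $f\in F$ we have $L_If=L_{I\triangle\{f\}}$. This is clear if $f\notin I$, and for $f\in I$ it follows by representing $L_I$ by a product ending in $f^{-1}$. Since $F$ generates $\Gamma$, every right coset of $L$ is some $L_I$. The members of $F$ act on these cosets as commuting permutations of order at most two. Hence all squares act trivially, and $L=K$.

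For the inequality, choose a maximal $I\subseteq F$ with $|\pi(I)|\ge1+|I|/2$; the empty set satisfies this. Put $J=\langle I\rangle$. Let $w$ be a member of $F$ or a product of two distinct members, and let $I'$ be $I$ together with these members. Maximality gives $|\pi(I')|\le|\pi(I)|$, so $\pi(I')=\pi(I)u$ for any $u\in\pi(I'\setminus I)$. Both $wv$ and $w^{-1}v$ lie in $\pi(I')$, where $v$ is a product of the other members of $I'$. Therefore
\[
w^2\in\pi(I')\pi(I')^{-1}=\pi(I)\pi(I)^{-1}\subseteq J.
\]
For distinct $f\in F$ and $g\in I$ we get $fgf^{-1}=(fg)^2g^{-1}f^{-2}\in J$, so $J$ is normal. In $\Gamma/J$ we have $f^2=(fg)^2=1$ for all $f,g\in F$. Thus $\Gamma/J$ is an elementary abelian $2$-group, and its rank is at most $\rho$. So $I$ and at most $\rho$ further members of $F$ generate $\Gamma$. By minimality, $|F|\le|I|+\rho\le2|\pi(I)|+\rho\le2|Y|+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
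Let $h_1,\dots,h_m$ be given. If $\Gamma\cong\Z_2^r$, then $S$ contains $m-1$ disjoint bases. For $i<m$, let $S_i$ be the subset of the $i$th basis with product $h_i$. The remaining terms have product $h_m$.

Otherwise, greedily group the generating sets into $m-1$ blocks of total size between $|\Gamma|$ and $2|\Gamma|$ each, and a last block of total size at least $4|\Gamma|$.

Order a minimal generating set $F$, and let $Y$ be the set of products of its subsets in that order. These products are distinct, since an equation between two of them would express some member of $F$ through the others. So $|Y|/2=2^{|F|-1}\ge|F|$, and $Y$ contains $1$ and $F$. By Lemma~\ref{lem:olson} with $L=\Gamma$, for each $i<m$ the $i$th block contains a multiset $S_i$ with $h_i\in\pi(S_i)$.

Let $S_m$ consist of all remaining terms, so that $\pi(S_m)\subseteq h_mK$. For a set $F$ in the last block, put $y_F=\lceil|\pi(F)|/2\rceil$. Lemma~\ref{lem:signed} gives $|F|\le4y_F+\rho\le4\cdot2^\rho y_F$, and so $\sum_Fy_F\ge|\Gamma|/2^\rho=|K|$. By Lemma~\ref{lem:olson}, the product of these sets $\pi(F)$ is a coset of $K$. A translate of it lies in $\pi(S_m)$, so $\pi(S_m)=h_mK$.
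\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Form $G^+$ by adding $\deg_H(y)$ \emph{dummy} edges $xy$, labeled $1$, for each $y\in V(H)\setminus\{x\}$. There are $2m-\deg_H(x)$ of them, and $G^+$ is Eulerian. No cut of $G$ with at most two edges splits $V(H)$. So $Q$ is a core of $G^+$, and its links are those in $G$ together with the dummy edges.

By Menger's theorem, $G$ has edge-disjoint paths from $x$ of which $\deg_H(y)$ end at each $y\in V(H)\setminus\{x\}$. Close them into circuits with the dummy edges. The remaining edges split into cycles. Keep the cycles through $x$ as further circuits, and use connectivity to splice the others in one at a time. This gives a flooding in which no circuit has two dummy edges. The number of circuits without a dummy edge is
\[
\tfrac12\bigl(\deg_G(x)-2m+\deg_H(x)\bigr)\ge\tfrac12\deg_H(x).
\]
So for each loop of $H$ at $x$ we can mark one edge in a different circuit of this kind. Also mark all dummy edges. The flooding is admissible, and at most $2m$ edges are marked.

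Suppose that $\tilde\nu_\Lambda(G^+,x)\le N+2m+2\ell$ for some proper $\Lambda$. Theorem~\ref{thm:cert} and~\eqref{eq:t} give a $Q$-certificate in $G^+$ of value at most $t(\Gamma,m)$ for a set containing $x$. Deleting the dummy edges yields the second outcome.

Otherwise, by Theorems~\ref{thm:families} and~\ref{thm:complete}, there is an admissible flooding in which the labels of the unmarked circuits form an $m$-complete multiset $S$. (For trivial $\Gamma$, any admissible flooding will do.) Delete the dummy edges from the circuits containing them. The circuits with a marked edge then supply $\deg_H(y)$ trails between $x$ and each $y\in V(H)\setminus\{x\}$, and one circuit for each loop of $H$ at $x$.

Orient the edges $e_1,\dots,e_m$ of $H$. Distribute these trails so that $e_i$ receives a walk $A_i$ from its tail to $x$ and a walk $A_i'$ from $x$ to its head, not both empty. Put
\[
h_i=\gamma(A_i)^{-1}\gamma_H(\vec e_i)\gamma(A_i')^{-1}.
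\]
The total labels agree, so $h_1\cdots h_m$ lies in the coset of $K$ containing $\pi(S)$. Hence the unmarked circuits, each used once, can be concatenated into possibly empty closed walks $W_1,\dots,W_m$ at $x$ with $\gamma(W_i)=h_i$. The trails $A_iW_iA_i'$ form the required full immersion.
\end{proof}

\section{Assembling the decomposition}\label{sec:global}

We now pass to the global structure. Certificates are also uncrossed in~\cite{MMW}, and the use of Gomory--Hu trees for excluded immersions goes back to~\cite{DMMS}.

Call a partition of $V(G)$ \emph{$t$-separated} if any two parts are separated by a cut of size at most $t$ that splits no part. Gomory and Hu~\cite{GH} showed that every connected graph has a tree on its vertex set in which each edge $uv$ determines a minimum cut between $u$ and $v$. Apply this after identifying each part to a vertex. It shows that the parts of a $t$-separated partition are the bags of a tree-cut decomposition of adhesion at most $t$.

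\begin{lemma}\label{lem:partition}
Let $\cS$ be a family of non-empty vertex sets $B$ of a graph, each with $d(B)\le t$. Suppose that $B'\in\cS$ whenever $\emptyset\ne B'\subseteq B\in\cS$ and $d(B')\le d(B)$. Then there is a $t$-separated partition in which each part either belongs to $\cS$, or is $t$-inseparable and disjoint from $U=\bigcup\cS$.
\end{lemma}

\begin{proof}
We use the standard inequality
\begin{equation}\label{eq:posi}
d(A\setminus B)+d(B\setminus A)\le d(A)+d(B).
\end{equation}
Cover $U$ by members of $\cS$ of minimum total size. No member of the cover contains another. If two intersect, then by~\eqref{eq:posi} one of them can be replaced by its difference with the other, a contradiction. So $U$ has a partition into members of $\cS$. Take one with as many parts as possible. Partition the other vertices into the maximal $t$-inseparable subsets of the complement of $U$.

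A part $B\in\cS$ is separated from all other parts by $\delta(B)$. Now let $u,v\notin U$ lie in different parts. Choose a set $A$ with $d(A)\le t$ that contains exactly one of $u,v$ and splits as few parts as possible. It splits no part outside $U$. Suppose that it splits a part $B\in\cS$. The sets $B\cap A$ and $B\setminus A$ are not both in $\cS$, so after complementing $A$ if necessary, $d(B\setminus A)>d(B)$. Then $d(A\setminus B)<d(A)$ by~\eqref{eq:posi}, and $A\setminus B$ is a better choice than $A$.
\end{proof}

The non-empty sets with a certificate of value at most $t$ satisfy the hypothesis of the lemma. Indeed, a certificate $(X,\gamma')$ for $B$ restricts to the certificate $(\delta(B')\cup(X\cap E(B')),\gamma')$ for $B'\subseteq B$. The same holds for $Q$-certificates in $G_Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the first two outcomes fail. After shifting at an odd vertex, if there is one, the total labels agree.

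Partition $V(G)$ into its maximal $2$-inseparable sets. Refine each core $Q$ by applying Lemma~\ref{lem:partition} to $G_Q$ and the family $\cS_Q$ of non-empty sets with a $Q$-certificate of value at most $t$. The resulting partition is $t$-separated in $G$. Indeed, parts in different maximal $2$-inseparable sets are separated by a cut of size at most two, which splits no part. For two parts in one core $Q$, extend the cut of $G_Q$ by Lemma~\ref{lem:links}. This splits no part, since each part outside $Q$ lies in one component of $G-Q$. We thus obtain a tree-cut decomposition of adhesion at most $t$.

For each bag belonging to some $\cS_Q$, shift at its vertices as its certificate prescribes. The bags are disjoint, and the label of a traversal depends only on the shifts at its ends. So the resulting shifting $\tilde\gamma$ gives (b) for all these bags at once.

Let $B$ be any other bag containing all odd vertices. It lies in a core $Q$ and meets no member of $\cS_Q$. It is $t$-inseparable in $G_Q$, and hence in $G$. Suppose that (a) fails. Then $|B|\ge n$, and all vertices of $B$ have degree greater than $t$; when $|B|\ge2$ this follows from inseparability. Identify $V(H)$ with a subset of $B$ so that the odd vertices correspond, and pick $x\in V(H)$. Theorem~\ref{thm:rooted} gives a full immersion or a member of $\cS_Q$ containing $x$. Both are impossible.
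\end{proof}

\section{Excluding an immersion which need not be full}\label{sec:nonfull}

A graph with many odd vertices need not have anything like a flooding. We compensate by allowing the circuits of one family to overlap, and using at most one of them in the end.

\begin{proof}[Proof of Theorem~\ref{thm:nonfull}]
Let $(G,\gamma)$ be the host. Apply Lemma~\ref{lem:partition} to the non-empty sets with a certificate of value at most $t$, and combine the shiftings as above. It remains to rule out a $t$-inseparable bag with at least $n$ vertices that meets none of these sets. Identify $V(H)$ with a subset of such a bag, and fix $x\in V(H)$. By Lemma~\ref{lem:cert}, $\nu_\Lambda(G,x)>8m|\Gamma|$ for every proper $\Lambda$.

A \emph{system} consists of $\deg_H(y)$ trails from $x$ to each $y\in V(H)\setminus\{x\}$, called \emph{spokes}, and families $\F_1,\dots,\F_{q+1}$ of circuits at $x$, of which the first $q$ are generating. Any two of these trails must be edge-disjoint unless they belong to the same family. By Menger's theorem there is a system with $q=0$ and $\F_1$ empty. Maximize $q$, and then the order of $\Lambda=\langle\F_{q+1}\rangle$, which is proper. Fix a maximum $(x,\Lambda)$-packing $\cP$.

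Write each spoke as $AR$ and each circuit of the system as $AR(A')^{-1}$, where $A$ and $A'$ are initial segments of members of $\cP$. Any of the pieces may be empty. Among all systems with this $q$ and $\Lambda$, and all such expressions, minimize the total length of the pieces $R$, and then the number of circuits. Each family is then irredundant. We claim that
\begin{equation}\label{eq:count}
|\cP|\le2m+2\sum_{i\le q+1}|\F_i|.
\end{equation}

If not, some $P\in\cP$ supplies no non-empty piece $A$ or $A'$. It shares an edge with the system, as otherwise we could add it to $\F_{q+1}$. Let $P_0\vec e$ be the initial segment of $P$ ending with the first shared edge, and let $T$ be a trail of the system using $e$. Then $e$ lies in the piece $R$ of $T$.

If $T$ is a spoke $AR_1\vec eR_2$ or $AR_1\vec e^{\,-1}R_2$, replace it by $(P_0\vec e)R_2$ or $P_0R_2$, respectively. If $T$ is a circuit, reverse it if necessary so that $T=AR_1\vec eR_2(A')^{-1}$. Replace it in its family by $AR_1P_0^{-1}$ and $(P_0\vec e)R_2(A')^{-1}$, omitting the former if it is empty. The product of their labels is $\gamma(T)$.

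Since $P_0$ is edge-disjoint from the old system, the result is again a system. No subgroup $\langle\F_i\rangle$ has shrunk, so by maximality $\Lambda$ is unchanged. The total length of the pieces $R$ has dropped, a contradiction. This proves~\eqref{eq:count}.

It follows that $\sum_{i\le q}|\F_i|\ge4m|\Gamma|-m-\ell\ge3m|\Gamma|$. As $2\ell\le|\Gamma|$, we can give each edge of $H$ its own block of generating families, of total size between $2|\Gamma|$ and $2|\Gamma|+\ell$, and one spare family. Apply Lemma~\ref{lem:olson} with $L=\Gamma$ to the sets $\{1\}\cup\{\gamma(C):C\in\F_i\}$ in a block. It shows that every element of $\Gamma$ is the label of a concatenation using at most one circuit from each family of the block.

Route each edge of $H$ along a spoke to $x$, around one circuit of its spare family, around a suitable concatenation from its block, and out along another spoke. Spokes are omitted for ends at $x$, and the spare circuit keeps the trail non-empty. This is an immersion of $(H,\gamma_H)$, a contradiction.
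\end{proof}

\section{Proving a converse and lower bounds}\label{sec:tight}

The first two outcomes of Theorem~\ref{thm:main} rule out a full immersion of $H$ itself. The third rules out a larger graph, in analogy with the converse in~\cite{MMW}.

\begin{prop}\label{prop:converse}
Let a connected $(G,\gamma)$ satisfy the third outcome of Theorem~\ref{thm:main} for some $n$ and $t$. Suppose that $(H',\gamma_{H'})$ has at least $n$ vertices, all of degree greater than $t$, and that in $H'$ the set $V(H')$ is $t$-inseparable and has no certificate of value at most $t$. Then $(G,\gamma)$ has no full immersion of $(H',\gamma_{H'})$.
\end{prop}

\begin{proof}
The branch vertices of such an immersion are $t$-inseparable, so they lie in one bag $B$. This bag contains all odd vertices and violates (a). Let $(X,\tilde\gamma)$ be its $Q$-certificate. At most one branch trail enters each component of $G-Q$, so by fullness each branch trail is a concatenation of traversals.

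A branch trail that uses a link of $X$ uses a link of $X\cap E(B)$ or two links of $\delta(B)$. So there are at most $t/2$ such trails, and the $\tilde\gamma$-labels of the others lie in a common proper subgroup. The $\tilde\gamma$-labels of the branch trails form a shifting of $\gamma_{H'}$. Hence $V(H')$ has a certificate of value at most $t$, a contradiction.
\end{proof}

Such graphs $H'$ exist with any even number of odd vertices and any total label. Take a large star whose edges have large multiplicities of suitable parities, and add many loops of every label at its center.

\begin{prop}\label{prop:lower}
Suppose that the conclusion of Theorem~\ref{thm:old} holds with parameter $t$ for all one-vertex $\Gamma$-labeled graphs with $m$ loops. If $\Gamma$ is cyclic, then $t\ge2m\lfloor|\Gamma|/2\rfloor-4$. If $\Gamma=\Z_2^r$ with $r\ge1$ and $m\ge64$, then $t\ge\frac12\bigl(r(m-1)/\log_2m-1\bigr)$.
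\end{prop}

\begin{proof}
We first show that, for abelian $\Gamma$, a multiset $S$ with more than $t/2$ terms outside each proper subgroup is $m$-complete. Let $G$ have a vertex $x$ with loops labeled by the terms of $S$, and $t+1$ further vertices, each joined to $x$ by $2t+4$ edges labeled $1$. Every cut has more than $t$ edges, so a decomposition as in Theorem~\ref{thm:old} would have $V(G)$ as a bag. This bag satisfies neither alternative. So $G$ has a full immersion of every one-vertex graph with $m$ loops and the same total label. Shifting preserves the labels of circuits in an abelian group, so the branch trails partition $S$ as required.

Let $\Gamma$ be cyclic with generator $g$, and put $k=\lfloor|\Gamma|/2\rfloor$. We may assume that $mk>2$. The multiset of $mk-2$ copies of $g$ is not $m$-complete, because each target $h_i=g^k$ needs at least $k$ terms. Hence $t/2\ge mk-2$.

For $\Z_2^r$, let $s$ be the largest integer with $m^s<2^{r(m-1)}$. Then $s\ge r(m-1)/\log_2m-1\ge6r$. No multiset of size $s$ is $m$-complete, since it has at most $m^s$ partitions and there are $2^{r(m-1)}$ tuples to realize. Choose $s$ terms uniformly and independently. By Hoeffding's inequality, the probability that some subgroup of index two omits fewer than $s/4$ of them is at most $2^re^{-s/8}<1$. Hence $t/2\ge s/4$.
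\end{proof}

\section*{Declaration of AI use}

The proofs and text of this paper were produced by an AI system.

\end{document}
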